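\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\pf}{\noindent\textit{Proof :} }
\renewcommand{\qed}{\hfill q.e.d.\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A positivity theorem for the Wang-Yau quasi-local energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, under the dominant energy condition, the Wang-Yau energy of an outer untrapped sphere is nonnegative for every time function satisfying one explicit intrinsic convexity condition. The admissibility hypotheses which involve Jang's equation in the interior are not needed. The inequality is deduced from a conformal eigenvalue estimate for the Dirac operator of the sphere.
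\end{abstract}


\maketitle


\section{Introduction}


A theorem of Shi and Tam \cite{ST} concerns compact three-manifolds of nonnegative scalar curvature whose boundary has positive Gauss curvature and positive mean curvature $H$. It states that $\int H\leq\int H_0$, where $H_0$ is the mean curvature of the isometric embedding of the boundary in $\R^3$. Liu and Yau \cite{LY} extended this inequality to surfaces in a spacetime. The mass so obtained may be positive in Minkowski spacetime \cite{OST}, and Wang and Yau \cite{WY} corrected this by comparing the surface with its isometric embeddings in $\R^{3,1}$. Let us recall their construction.

Let $\Omega$ be a compact, connected and oriented spacelike hypersurface in a time-oriented four-dimensional spacetime satisfying the dominant energy condition. We assume throughout that $\Sigma=\partial\Omega$ is a two-sphere, with induced metric $\sigma$ and Gauss curvature $K$. Let $T$ be the future unit normal of $\Omega$ and $B$ the corresponding second fundamental form. Let $\nu$ be the outer unit normal of $\Sigma$ in $\Omega$ and $H$ the mean curvature, equal to $2$ for the unit ball. To the null frame $L_\pm=T\pm\nu$ we attach the functions and the one-form
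$$
\theta_\pm=H\pm\tr_\Sigma B,\qquad \alpha=B(\cdot,\nu)_{|T\Sigma}.
$$
The normal connection is given by $\nabla^\perp L_\pm=\pm\alpha L_\pm$. The mean curvature vector is $\mathcal{H}=\frac12(\theta_+L_--\theta_-L_+)$, so that $|\mathcal{H}|^2=\theta_+\theta_-$. Passing to the frame $e^{\pm\phi}L_\pm$ has the effect
\begin{equation}\label{gauge}
(\theta_+,\theta_-,\alpha)\longmapsto(e^{\phi}\theta_+,e^{-\phi}\theta_-,\alpha+d\phi).
\end{equation}
We call $\Sigma$ an {\it outer untrapped sphere} if, in this situation, $\theta_+$ and $\theta_-$ are positive.

Given $\tau\in C^\infty(\Sigma)$, put $\Gamma=\sqrt{1+|\nabla\tau|^2}$. The metric $\widehat\sigma=\sigma+d\tau^2$ has positive curvature exactly when
\begin{equation}\label{convex}
K+\Gamma^{-2}\det(\nabla^2\tau)>0.
\end{equation}
It is then induced by a convex embedding $\widehat x:\Sigma\to\R^3$, unique up to congruence \cite{Ni}, and $(\tau,\widehat x)$ is an isometric embedding of $(\Sigma,\sigma)$ in $\R^{3,1}$. We write $\widehat h$, $\widehat H$, $\widehat K$ and $d\widehat\Sigma$ for the second fundamental form, the mean and Gauss curvatures and the area element of $\widehat x$.

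\begin{definition}
The Wang-Yau energy $E(\Sigma,\tau)$ is given by
$$
8\pi E(\Sigma,\tau)=\int_\Sigma\widehat H\,d\widehat\Sigma-\min_{\phi}\int_\Sigma\Big(\frac{\Gamma}{2}\big(e^{\phi}\theta_++e^{-\phi}\theta_-\big)+(\alpha+d\phi)(\nabla\tau)\Big)d\Sigma .
$$
\end{definition}

The last integrand is the generalized mean curvature of the frame $e^{\pm\phi}L_\pm$. The basic result on this energy is the following.

\begin{theorem}[\cite{WY}]\label{thmWY}
Let $\Sigma$ be an outer untrapped sphere and let $\tau$ satisfy {\rm (\ref{convex})}. Assume that Jang's equation has a solution on $\Omega$ with boundary value $\tau$, and that the frame determined by this solution has positive generalized mean curvature. Then $E(\Sigma,\tau)\geq0$.
\end{theorem}

Such functions $\tau$ are called admissible, and the Wang-Yau mass is the infimum of the energy over them. The last two hypotheses refer to a nonlinear equation inside $\Omega$. Hence admissibility, as defined, cannot be read off from $\Sigma$, although the energy can. The sign of the generalized mean curvature is needed because the proof ends with the construction of Shi and Tam.

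A different approach was started by Hijazi and Montiel \cite{HM}. They showed that the curvature condition on $\Omega$ gives a lower bound for the first Dirac eigenvalue of the metric $H^2\sigma$, and they deduced $\int H\leq\int H_0^2/H$. With Raulot, they obtained the analogue in spacetime \cite{HMR1}. For convex surfaces these inequalities are weaker than those of \cite{ST,LY}. In \cite{HMR2} the same authors proved an eigenvalue estimate which takes both null expansions into account when $\alpha=0$, and used it to obtain an Alexandrov theorem. Other spinorial approaches to quasi-local mass are found in \cite{DM,Lo,MY}.

We show here that an estimate of this kind contains the sharp inequalities as well, and that it yields them without any hypothesis on Jang's equation. Let $\mathring\nabla^2\tau$ be the trace-free part of the Hessian.

\begin{theorem}\label{main}
Let $\Sigma$ be an outer untrapped sphere and let $\tau\in C^\infty(\Sigma)$ satisfy
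\begin{equation}\label{C}\tag{C}
K+\Gamma^{-2}\det(\mathring\nabla^2\tau)>0.
\end{equation}
Then $E(\Sigma,\tau)\geq0$. If equality holds, then $\Omega$ can be locally isometrically immersed in $\R^{3,1}$ with second fundamental form $B$, and the mean curvature vectors of $\Sigma$ and of $(\tau,\widehat x)$ have the same length.
\end{theorem}

Since $\det(\nabla^2\tau)=\det(\mathring\nabla^2\tau)+\frac14(\Delta\tau)^2$, condition (\ref{C}) implies (\ref{convex}). It is an open condition on $(\sigma,\tau)$ alone. For $\tau=0$ it reads $K>0$, and on a round sphere it holds for the first spherical harmonics of any size, that is, for all boosts. To our knowledge, Theorem \ref{main} is the first positivity result for nonconstant $\tau$ with hypotheses of this kind. When $K>0$, the infimum of $E(\Sigma,\tau)$ over (\ref{C}) is therefore a nonnegative mass which depends only on $(\sigma,\theta_\pm,\alpha)$. It vanishes for a surface of $\R^{3,1}$ on which some inertial time function satisfies (\ref{C}).

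The eigenvalue estimate is conformally invariant, so we also obtain a Liu-Yau inequality with no assumption on the Gauss curvature.

\begin{corollary}\label{cor}
Let $\Sigma$ be an outer untrapped sphere. If a surface $\Sigma_0\subset\R^3$ of positive Gauss curvature and mean curvature $H_0$ is isometric to $(\Sigma,e^{2\omega}\sigma)$, then $\int_\Sigma|\mathcal{H}|\,e^\omega\,d\Sigma\leq\int_{\Sigma_0}H_0\,d\Sigma_0$.
\end{corollary}

To prove Theorem \ref{main}, we maximize the second term of the energy among all pairs $(\theta_+,\theta_-)$ which obey the eigenvalue estimate. The key fact is that on a sphere the first eigenspinors have no zeros (Theorem \ref{PF}). It forces the maximizers to be the null expansions of actual surfaces in Minkowski spacetime, and these can be compared with $\widehat x$. Neither an asymptotically flat extension nor the positive mass theorem is used.

\begin{remark}{\rm
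We do not know whether (\ref{C}) can be weakened to (\ref{convex}). It is used in an essential way in Proposition \ref{upper}. In particular Theorem \ref{main} does not contain Theorem \ref{thmWY}, since admissibility does not require (\ref{C}).}
\end{remark}


\section{Preliminaries on spinors}


\subsection{Witten's identity}

The dominant energy condition gives $\mu\geq|J|$ on $\Omega$, where $2\mu=R-|B|^2+(\tr B)^2$, $J={\rm div}B-d\tr B$ and $R$ is the scalar curvature. Being oriented and three-dimensional, $\Omega$ carries a spinor bundle $S$ of rank two. On $S$ we use the connection $\widetilde\nabla_Y=\nabla^\Omega_Y+\frac i2B(Y)\cdot$ and the Dirac-Witten operator $\mathcal{D}=\sum_je_j\cdot\widetilde\nabla_{e_j}$. The formal adjoint of $\mathcal{D}$ is obtained by changing $B$ into $-B$.

Along $\Sigma$ we split $S=S^+\oplus S^-$ according to the eigenvalues $\pm1$ of $i\nu\cdot$, and we write $\psi=\psi_++\psi_-$ and $\theta\psi=\theta_+\psi_++\theta_-\psi_-$. With the Clifford multiplication $\nu\cdot Y\cdot$, the bundle $S_{|\Sigma}$ is the spinor bundle of $(\Sigma,\sigma)$. Its Dirac operator $D$ interchanges $S^+$ and $S^-$, and $D$ is invertible because a sphere has no harmonic spinors. Witten's identity \cite{Wi,GHHP} (see also \cite{HMR2}) reads
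\begin{multline}\label{witten}
\int_\Omega\Big(|\widetilde\nabla\psi|^2+\frac12\<\mu\psi+iJ\cdot\psi,\psi\>-|\mathcal{D}\psi|^2\Big)d\Omega\\
=\int_\Sigma\big\<D\psi+\frac i2\alpha\cdot\psi-\frac12\theta\psi,\psi\big\>\,d\Sigma .
\end{multline}


\subsection{The Dirac operator of a sphere}

A {\it conformal coordinate} will be an orientation preserving conformal diffeomorphism $z:\Sigma\to\C\cup\{\infty\}$. Write $\sigma=e^{2\omega}|dz|^2$. For a suitable orientation of $\Sigma$, a spinor $\psi$ is represented by two functions $(u,v)$, where $u\,dz^{1/2}$ and $v\,d\bar z^{1/2}$ do not depend on the coordinate and
$$
|u|^2=e^\omega|\psi_+|^2,\qquad |v|^2=e^\omega|\psi_-|^2 .
$$
Then $D\psi$ is represented by $2e^{-\omega}(-v_z,u_{\bar z})$.

Let now $\theta=(\theta_+,\theta_-)$ be any pair of nonnegative functions in $L^4(\Sigma)$, and put $\eta=\sqrt{\theta_+\theta_-}$. The equation $D\psi=\frac12\theta\psi$ becomes
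\begin{equation}\label{system}
u_{\bar z}=pv,\qquad v_z=-qu,\qquad\text{where}\quad p=\tfrac14e^\omega\theta_-,\quad q=\tfrac14e^\omega\theta_+ .
\end{equation}
The operator $\TT_\theta=\frac12\theta_+^{1/2}D^{-1}\theta_-^{1/2}:L^2(S^-)\to L^2(S^+)$ is compact. By Cauchy's formula, it is unitarily equivalent to the operator on $L^2(\C)$ with kernel $\sqrt{q(z)p(\zeta)}\,/\,\pi(z-\zeta)$.

\begin{definition}
We denote by $\CC$ the set of pairs $\theta$ with $\|\TT_\theta\|\leq1$. For $\theta\in\CC$, a solution of {\rm (\ref{system})} on $\Sigma$ is called a ground state.
\end{definition}

Equivalently, $\theta\in\CC$ if $D\psi=\frac\lambda2\theta\psi$ has no nonzero solution with $0\leq\lambda<1$. The condition can also be written
$$
\Big|\int_\Sigma\<D^{-1}\theta_-\psi_-,\theta_+\psi_+\>\,d\Sigma\Big|^2\leq4\int_\Sigma\theta_+|\psi_+|^2d\Sigma\int_\Sigma\theta_-|\psi_-|^2d\Sigma
$$
for all smooth $\psi$. Since $D^{-1}$ is compact, $\CC$ is closed under weak limits in $L^4$. Membership of $\CC$ depends only on $(p,q)$. Accordingly, {\it when $\sigma$ is replaced by $e^{2\omega}\sigma$, we identify $\theta$ with $e^{-\omega}\theta$}. Finally, $\CC$ and the ground states are preserved by the {\it boosts} $(\theta_\pm,\psi_\pm)\mapsto(e^{\pm c}\theta_\pm,e^{\mp c/2}\psi_\pm)$, $c\in\R$.

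\begin{lemma}\label{mass}
If $\theta\in\CC$, then in every conformal coordinate
$$
\int_\C\frac{p}{1+|z|^2}\int_\C\frac{q}{1+|z|^2}\leq\pi^2 .
$$
Hence $\big(\int\eta\,d\Sigma\big)^2\leq\int\theta_+d\Sigma\int\theta_-d\Sigma\leq C(\sigma)$, and $C(\sigma)=(8\pi\varrho)^2$ if $\sigma$ is round of radius $\varrho$.
\end{lemma}

\pf
Call the two integrals $P$ and $Q$. Test the kernel against the $\C^2$-valued functions $\sqrt q\,(z,-1)/(1+|z|^2)$ and $\sqrt p\,(1,\zeta)/(1+|\zeta|^2)$, whose squared norms are $Q$ and $P$. The factor $z-\zeta$ cancels and we get $PQ/\pi\leq\sqrt{PQ}$. For the last assertion, note that $\theta_-d\Sigma$ has density $4e^\omega p$, and that $e^\omega(1+|z|^2)$ is bounded. It equals $2\varrho$ for a round metric in a stereographic coordinate.
\qed

We shall also use the following form of Carleman's similarity principle.

\begin{lemma}[{\cite[Theorem 2.2]{FHS}}]\label{carleman}
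Let $y\in W^{1,2}_{\rm loc}(\DD,\C^2)$ satisfy $|y_{\bar z}|\leq C|y|$ on a disc $\DD$. Then $y$ is continuous. Unless $y\equiv0$, near each $z_0\in\DD$ one has $y=(z-z_0)^k(y_0+o(1))$ with $y_0\neq0$ and an integer $k\geq0$.
\end{lemma}


\section{Outer untrapped spheres and eigenvalue estimates}


\subsection{The conformal eigenvalue estimate}

By (\ref{gauge}) and the Hodge decomposition, there is a null frame in which $\alpha$ is co-closed. In this frame, the argument of \cite{HM,HMR2} applies without the assumption $\alpha=0$. A closely related argument appears in \cite{DM}.

\begin{proposition}\label{estimate}
Let $\Sigma$ be an outer untrapped sphere and let $\theta$ be computed in a null frame for which $\alpha$ is co-closed. Then $\theta\in\CC$. If $\theta$ has two independent ground states, then $\Omega$ has two independent $\widetilde\nabla$-parallel spinors.
\end{proposition}

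\pf
The local boundary condition $\psi_+=0$ is elliptic for $\mathcal{D}$, and its adjoint condition is $\psi_-=0$ \cite{BB}. If $\mathcal{D}\psi=0$ and $\psi_+=0$, the left side of (\ref{witten}) is nonnegative and the right side is $-\frac12\int\theta_-|\psi_-|^2$. So $\psi$ is parallel and vanishes on $\Sigma$, hence everywhere. The same reasoning with $-B$ applies to the adjoint problem. Thus $\mathcal{D}\psi=0$ can be solved with $\psi_+$ arbitrarily prescribed on $\Sigma$.

Let $\phi$ be the function which takes $T\pm\nu$ to the chosen frame, and substitute $\psi_\pm=e^{\pm\phi/2+i\vartheta}\chi_\pm$ in the right side of (\ref{witten}). Since $\nu\cdot Y\cdot i\nu\cdot=iY\cdot$ for tangent $Y$, the factor $e^{\pm\phi/2}$ produces exactly the change (\ref{gauge}). The phase adds $i\nu\cdot\nabla\vartheta\cdot=\pm i(*d\vartheta)\cdot$ to the operator. A co-closed form on a sphere is co-exact, so $\vartheta$ can be chosen to cancel the term containing $\alpha$. For the solution $\psi$ with a given $\chi_+$ we therefore find, in the new frame,
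\begin{align*}
\int_\Omega|\widetilde\nabla\psi|^2d\Omega&\leq\int_\Sigma\Big(2\,{\rm Re}\<D\chi_+,\chi_-\>-\frac{\theta_-}2|\chi_-|^2-\frac{\theta_+}2|\chi_+|^2\Big)d\Sigma\\
&\leq\int_\Sigma\Big(\frac2{\theta_-}|D\chi_+|^2-\frac{\theta_+}2|\chi_+|^2\Big)d\Sigma .
\end{align*}
As $\chi_+$ is arbitrary, $\theta\in\CC$. If $\chi_+$ comes from a ground state, the last integral vanishes and $\psi$ is parallel. A ground state is determined by its part in $S^+$, so the second assertion follows.
\qed


\subsection{Zeros of ground states}

\begin{theorem}\label{PF}
Let $\theta\in\CC$ be bounded. A ground state which vanishes at one point is identically zero. In particular, the space of ground states has complex dimension at most two.
\end{theorem}

Taking $\theta_+=\theta_-$ constant, we see that for every metric on the sphere the eigenspinors of the first positive Dirac eigenvalue have no zeros.

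\medskip

\pf
Suppose that the ground state $(u,v)$ vanishes at $z=0$. It belongs to $W^{1,n}$ for all $n<\infty$, so it is H\"older continuous with every exponent less than one. Hence $u/z$ and $v/z$ lie in every $L^n$, and the equations
$$
(u/z)_{\bar z}=p\,v/z,\qquad (v/\bar z)_z=-q\,u/\bar z
$$
hold weakly on all of $\Sigma$. Apply $\|\TT_\theta\|\leq1$ to the first one and $\|\TT_\theta^*\|\leq1$ to the second:
$$
\int_\C q\frac{|u|^2}{|z|^2}\leq\int_\C p\frac{|v|^2}{|z|^2}\leq\int_\C q\frac{|u|^2}{|z|^2}.
$$
Equality holds, so $\sqrt p\,v/z$ is fixed by $\TT_\theta^*\TT_\theta$. This means that the spinor $\widetilde v$ solving $\widetilde v_z=-qu/z$ equals $v/z$ almost everywhere on $\{p>0\}$. Two Sobolev functions which agree on a set have the same derivatives almost everywhere on it. Since $(v/z)_z=-qu/z-v/z^2$, we get $v=0$ almost everywhere on $\{p>0\}$. Then $u_{\bar z}=0$, which gives $u=0$. It follows that $v_z=0$, which gives $v=0$.
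\qed


\subsection{The surface associated with two ground states}

Take two ground states $\psi^1,\psi^2$ of a bounded $\theta\in\CC$, and collect their components into column vectors $u,v\in\C^2$. Put
$$
\rho_\pm=|\psi^1_\pm|^2+|\psi^2_\pm|^2,\qquad r=2\sqrt{\rho_+\rho_-},\qquad m=\theta_+\rho_++\theta_-\rho_- .
$$
By (\ref{system}), $(v^*u)_{\bar z}=p|v|^2-q|u|^2$ is real. So there is a real function $w$ on $\Sigma$ with $w_z=-v^*u$. If $G$ is the matrix with columns $u,v$ and $f=2e^{-\omega}|\det G|$, then
\begin{equation}\label{current}
\Delta w=\theta_+\rho_+-\theta_-\rho_-,\qquad r^2=f^2+|\nabla w|^2,\qquad m^2=r^2\eta^2+(\Delta w)^2 .
\end{equation}

The next statement is a form of the spinorial Weierstrass representation in $\R^{3,1}$ (see \cite{Ba}). Traces, norms and determinants are taken with respect to $\sigma$. We write $\det(h,k)=\frac12(\tr h\tr k-\<h,k\>)$ for the polarized determinant, and $\nabla_f^2$ for the Hessian of the metric $f^2\sigma$.

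\begin{proposition}\label{surface}
Suppose that $\psi^1,\psi^2$ are independent. Then $f>0$, and there is a spacelike immersion $X=(w,x):\Sigma\to\R^{3,1}$ with induced metric $f^2\sigma$. Both $f$ and $X$ are in $W^{2,n}$ for all $n<\infty$. Let $h$ be the second fundamental form of $x:\Sigma\to\R^3$ for a suitable unit normal, and let $\phi=\frac12\log(\rho_+/\rho_-)$. Then, for all smooth functions $\zeta$ and vector fields $Z$,
\begin{gather}
|\Delta x|\leq m,\qquad \tr h=fm/r,\label{trace}\\
\int_\Sigma\phi\,\Delta\zeta\,d\Sigma=\int_\Sigma\frac{h(\nabla w,\nabla\zeta)}{fr}\,d\Sigma,\label{momentum}\\
f^{-2}\det h=K-\Delta\log f+r^{-2}\det(\nabla_f^2w),\label{gauss}\\
\int_\Sigma\frac1{fr}\det\big(h,\mathcal{L}_Z(f^2\sigma+dw^2)\big)\,d\Sigma=0.\label{codazzi}
\end{gather}
\end{proposition}

\pf
Theorem \ref{PF} shows that $\det G=u\wedge v$ has no zero. From (\ref{system}) we obtain
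$$
(\det G)_z=u_z\wedge v,\qquad (\det G)_{z\bar z}=u_z\wedge v_{\bar z}-pq\det G
$$
in the weak sense, so $f\in W^{2,n}$.

Identify $\R^{3,1}$ with the Hermitian $2\times2$ matrices $A$, with time coordinate $\tr A$ and $\<A,A\>=-4\det A$. Since $(uv^*)_{\bar z}=pvv^*-quu^*$ is Hermitian, there is a map $X$ with $X_z=-uv^*$ and $\tr X=w$. Its induced metric is $4|\det G|^2|dz|^2=f^2\sigma$. The vectors $L'_+=vv^*/|\det G|$ and $L'_-=uu^*/|\det G|$ are null and normal to $X$, with $\<L'_+,L'_-\>=-2$, and
$$
\Delta X=\tfrac12f\,(\theta_+L'_--\theta_-L'_+).
$$
The time component of $L'_\pm$ is $2\rho_\mp/f=e^{\mp\phi}r/f$. Hence the unit normal $\nu'=\frac12(e^\phi L'_+-e^{-\phi}L'_-)$ is horizontal. It is therefore a unit normal of $x$, and we put $h=\<d\nu',dx\>$. The formula for $\Delta X$ now gives (\ref{trace}).

The normal part of $(uu^*)_z$ is $(\log\det G)_z\,uu^*$. So the connection form $\alpha'$ of the frame $L'_\pm$ is locally $\pm*d\arg\det G$, and it is co-closed. The future unit normal orthogonal to $\nu'$ is $(f/r)\big(\partial_t+f^{-2}dX(\nabla w)\big)$. Computing the connection form of $e^{\pm\phi}L'_\pm$ with it, we find
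$$
\alpha'+d\phi=-h(\cdot,\nabla w)/(fr),
$$
and this proves (\ref{momentum}). The second fundamental form of $X$ along this timelike normal is $(f/r)\nabla_f^2w$, so (\ref{gauss}) is the Gauss equation of $X$. Formula (\ref{codazzi}) is the Codazzi equation of $x$, tested against $Z$. The weak forms of these two equations extend from smooth immersions to $W^{2,n}$ immersions by density, and (\ref{gauss}) holds almost everywhere because $f\in W^{2,n}$.
\qed


\section{An extremal problem for the null expansions}\label{extremal}


From now on the hypersurface $\Omega$ plays no role. Given $(\sigma,\tau)$, put $\ell=\Delta\tau$ and
$$
\Phi(\theta)=\inf_{\phi\in\R}\Big\{\frac\Gamma2\big(e^\phi\theta_++e^{-\phi}\theta_-\big)-\phi\ell\Big\},\qquad \PP(\theta)=\int_\Sigma\Phi(\theta)\,d\Sigma,
$$
the value $-\infty$ being allowed. Where $\eta>0$ we have $\Phi=\bar m-\bar\phi\ell$, with
\begin{equation}\label{explicit}
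\bar m=\sqrt{\Gamma^2\eta^2+\ell^2},\qquad \bar\phi=\arsinh\frac{\ell}{\Gamma\eta}-\frac12\log\frac{\theta_+}{\theta_-},
\end{equation}
and the infimum is attained at $\bar\phi$. Taking $\phi$ constant on $\Sigma$ gives
\begin{equation}\label{crude}
\PP(\theta)\leq(\max\Gamma)\Big(\int_\Sigma\theta_+d\Sigma\int_\Sigma\theta_-d\Sigma\Big)^{1/2}.
\end{equation}
So $\Lambda=\sup_\CC\PP$ is finite by Lemma \ref{mass}. Our aim is the following statement.

\begin{theorem}\label{dirac}
If $(\sigma,\tau)$ satisfies {\rm (\ref{C})}, then $\Lambda\leq\int_\Sigma\widehat H\,d\widehat\Sigma$.
\end{theorem}

In this section we construct a maximizing sequence. We assume (\ref{C}), that $\Lambda>0$, and that
\begin{equation}\label{generic}
\nabla\tau\text{ and }\Delta\tau\text{ have no common zero.}
\end{equation}


\subsection{Truncation and Lagrange multipliers}

For $M>\max|\ell|$, let
$$
\Phi_M(\theta)=\inf\Big\{\frac{t\Gamma}2\big(e^\phi\theta_++e^{-\phi}\theta_-\big)-\phi\ell+\int_t^1\sqrt{\Gamma^2M^2(2-s)^2+\ell^2/s^2}\,ds\Big\},
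$$
where the infimum is over $\phi\in\R$ and $0<t\leq1$. As an infimum of affine functions, $\Phi_M$ is concave and upper semicontinuous. A boost adds $c\ell$ to it, so its integral is boost invariant.

After minimizing in $\phi$, the $t$-derivative of the expression in braces is
$$
\sqrt{\Gamma^2\eta^2+\ell^2/t^2}-\sqrt{\Gamma^2M^2(2-t)^2+\ell^2/t^2}.
$$
The infimum is thus reached as $t$ tends to $\beta=\min\{1,\max\{0,2-\eta/M\}\}$. It follows that $\Phi_M=\Phi$ for $\eta\leq M$ and that, wherever $\Phi_M$ is finite,
\begin{equation}\label{radial}
\frac{d}{d\lambda}\Big|_{\lambda=1}\Phi_M(\lambda\theta)=\sqrt{\beta^2\Gamma^2\eta^2+\ell^2}.
\end{equation}
This also holds for $\Phi_\infty:=\Phi$, with $\beta=1$. Integrating the difference of the two formulas, we get for $\eta>M$
\begin{equation}\label{defect}
\frac M6(1-\beta)^2\leq\Phi-\Phi_M\leq\Gamma\eta .
\end{equation}
In particular $\Lambda_M=\sup_\CC\int\Phi_M\,d\Sigma$ tends to $\Lambda$ as $M\to\infty$.

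\begin{lemma}\label{pointwise}
Fix a point of $\Sigma$, $M\leq\infty$ and numbers $\rho_\pm\geq0$, and put $r=2\sqrt{\rho_+\rho_-}$. Suppose that $\theta$ maximizes $\Phi_M(\theta)-\rho_+\theta_+-\rho_-\theta_-$ on $[0,\infty)^2$. Then $\theta_+\rho_+-\theta_-\rho_-=\ell$. If $\eta>0$, then $r=\beta\Gamma$. If $\eta=0$ and $r>0$, then $r\geq\Gamma$.
\end{lemma}

\pf
The first identity is obtained by differentiating along boosts. It implies $(\theta_+\rho_++\theta_-\rho_-)^2=r^2\eta^2+\ell^2$, and the second assertion follows from (\ref{radial}). Suppose that $\eta=0$ and $0<r<\Gamma$. The curve $\theta_\pm(y)=(\sqrt{r^2y^2+\ell^2}\pm\ell)/2\rho_\pm$, $0\leq y\leq M$, starts at $\theta$. Along it, the function to be maximized equals $\int_r^\Gamma\sqrt{y^2+\ell^2/s^2}\,ds$ up to a constant. This is strictly increasing in $y$, a contradiction.
\qed

The next lemma follows the separation argument which is standard for extremal eigenvalues (see \cite{Na}, and \cite{KMP} for Dirac operators).

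\begin{lemma}\label{multiplier}
Let $M\leq\infty$, $\varepsilon\geq0$ and $F(\theta)=\Phi_M(\theta)-\frac\varepsilon4(\theta_+^4+\theta_-^4)$. Suppose that $\theta$ maximizes $\mathcal{F}=\int F\,d\Sigma$ on $\CC$. Then there are finitely many ground states $\psi^j$ such that, with $\rho_\pm=\sum_j|\psi^j_\pm|^2$, the value of $\theta$ at almost every point maximizes $F(\theta)-\rho_+\theta_+-\rho_-\theta_-$ on $[0,\infty)^2$. If $\theta$ is bounded, two ground states suffice.
\end{lemma}

\pf
Let $\mathcal{E}$ be the finite-dimensional space of ground states. For a nonnegative pair $\theta'$ in $L^4$, consider on $\mathcal{E}$ the Hermitian form $b_{\theta'}(\psi)=\int\<(\theta'-\theta)\psi,\psi\>$.

We claim that if $b_{\theta'}$ is negative definite, then $\theta_t=\theta+t(\theta'-\theta)$ lies in $\CC$ for small $t>0$. Otherwise there are $t_k\to0$, $\lambda_k\in(0,1)$ and $\psi_k$ with $\max|\psi_k|=1$ and $D\psi_k=\frac12\lambda_k\theta_{t_k}\psi_k$. These spinors are bounded in $W^{1,4}$, so a subsequence converges uniformly to some $\psi\neq0$. Since $\theta\in\CC$, we must have $\lambda_k\to1$ and $\psi\in\mathcal{E}$. The symmetry of $D$ gives
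$$
\lambda_kt_k\int_\Sigma\<(\theta'-\theta)\psi_k,\psi\>\,d\Sigma=(1-\lambda_k)\int_\Sigma\<\theta\psi_k,\psi\>\,d\Sigma .
$$
The last integral has a positive limit. Hence $b_{\theta'}(\psi)\geq0$, a contradiction.

By the claim and the concavity of $\mathcal{F}$, the convex set of pairs $(a,b_{\theta'})$ with $a\leq\mathcal{F}(\theta')-\mathcal{F}(\theta)$ misses the open cone $\{a>0,\ b<0\}$. We separate these sets and diagonalize the resulting nonnegative functional on Hermitian forms. This gives $c\geq0$ and $\dim\mathcal{E}$ ground states $\psi^j$, with $c$ and the $\psi^j$ not all zero, such that
$$
c\big(\mathcal{F}(\theta')-\mathcal{F}(\theta)\big)\leq\sum_jb_{\theta'}(\psi^j)
$$
whenever $\mathcal{F}(\theta')$ is finite. The choice $\theta'=\theta/2$, allowed by (\ref{radial}), shows that $c>0$. We normalize $c=1$. To get the pointwise statement, replace $\theta$ on an arbitrary measurable set by a pair of positive rational constants, and use concavity. The last assertion follows from Theorem \ref{PF}.
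\qed


\subsection{Existence of bounded maximizers}

\begin{proposition}\label{existence}
If $M<\infty$ and $\Lambda_M>0$, then $\Lambda_M$ is attained by a bounded pair $\theta\in\CC$.
\end{proposition}

\pf
Constants in this proof may depend on $M$ but not on $\varepsilon$. For $\varepsilon>0$, the functional $\mathcal{F}$ is concave, upper semicontinuous by Fatou's lemma, and its superlevel sets in $\CC$ are bounded in $L^4$. So it has a maximizer $\theta$. As $\varepsilon\to0$ the maximum tends to $\Lambda_M$, whence $\int\Phi_M(\theta)\to\Lambda_M$ and $\varepsilon\int\theta_\pm^4\to0$.

By Lemma \ref{multiplier} and concavity, Lemma \ref{pointwise} applies almost everywhere with the numbers $\widetilde\rho_\pm=\rho_\pm+\varepsilon\theta_\pm^3$. These are positive where $\eta>0$, so $\beta>0$ there. Therefore
\begin{equation}\label{EL}
\eta\leq2M,\qquad\theta_+\widetilde\rho_+-\theta_-\widetilde\rho_-=\ell,\qquad\theta_\pm\widetilde\rho_\pm\leq C .
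\end{equation}
In particular $\theta$ is bounded for each $\varepsilon$, and we may use two ground states.

Apply a boost so that $\int\theta_+=\int\theta_-$. By Lemma \ref{mass} and (\ref{crude}), this number stays between two positive constants. Now (\ref{EL}) holds with $\widetilde\rho_\pm=\rho_\pm+\varepsilon_\pm\theta_\pm^3$ for some constants $\varepsilon_\pm$. The functions $\varepsilon_\pm\theta_\pm^4$ are uniformly bounded and tend to zero in $L^1$. Hence $\varepsilon_\pm\to0$, and $\widetilde\rho_\pm-\rho_\pm\leq C\varepsilon_\pm^{1/4}\to0$ uniformly. By (\ref{current}), $\Delta w\to\Delta\tau$ in every $L^n$, so $\nabla w\to\nabla\tau$ uniformly. Moreover
$$
4\sum_j\int_\Sigma|D\psi^j|^2d\Sigma=\int_\Sigma(\theta_+^2\rho_++\theta_-^2\rho_-)\,d\Sigma\leq C .
$$
So the $\psi^j$ are bounded in every $L^n$, and along a sequence they converge weakly in $W^{1,2}$. We show that along this sequence $\theta$ is uniformly bounded near each point. By (\ref{generic}) there are two cases.

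Near a point where $\nabla\tau\neq0$, we have $4\rho_+\rho_-\geq|\nabla w|^2\geq c>0$. So $\theta_\pm\leq C/\rho_\pm\leq C\rho_\mp$. The $\psi^j$ are then locally bounded in $W^{1,n}$, hence in $L^\infty$, and so is $\theta$.

Near a point where $\ell>0$, we have $\theta_-\widetilde\rho_-\leq\theta_+\widetilde\rho_+$, and so $\theta_-^2\rho_-\leq4M^2\widetilde\rho_+$. Thus $|u_{\bar z}|\leq C|u|+o(1)$. It follows that $u$ converges locally uniformly to a limit $u_\infty$ with $|\partial_{\bar z}u_\infty|\leq C|u_\infty|$. Since $\ell/\widetilde\rho_+\leq\theta_+$, Fatou's lemma shows that $|u_\infty|^{-2}$ is locally integrable. By Lemma \ref{carleman}, $u_\infty$ has no zero. So $\widetilde\rho_+$ stays locally between two positive constants, and (\ref{EL}) gives $\theta_+\leq C$ and $\theta_-\leq4M^2\widetilde\rho_+/\ell\leq C$. The case $\ell<0$ is symmetric.

A weak limit of the pairs $\theta$ is therefore a bounded maximizer.
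\qed


\subsection{The conformal factor of a maximizer}

For large $M$, let $\theta=\theta^M$ be given by Proposition \ref{existence}, and let $\psi^1,\psi^2$ be given by Lemma \ref{multiplier} with $\varepsilon=0$. From here on, constants do not depend on $M$, and $o(1)$ refers to $M\to\infty$.

By Lemma \ref{pointwise} and (\ref{current}), $\Delta w=\Delta\tau$, so we may take $w=\tau$. The two ground states are independent. Indeed, otherwise $f\equiv0$ and $r=|\nabla\tau|<\Gamma$. Then $\eta>M$ on $\{\nabla\tau\neq0\}$, which contradicts Lemma \ref{mass} for large $M$. So Proposition \ref{surface} applies. Since $r^2-\Gamma^2=f^2-1$, Lemma \ref{pointwise} gives, almost everywhere,
\begin{equation}\label{cases}
\left\{
\begin{array}{ll}
\eta=0&\text{on }\{f>1\},\\
\eta\leq M&\text{on }\{f=1\},\\
\eta=M(2-r/\Gamma)\quad&\text{on }U:=\{f<1\}.
\end{array}
\right.
\end{equation}

\begin{proposition}\label{upper}
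We have $f\leq1$ on $\Sigma$. Almost everywhere outside $U$,
$$
\det h=\det\widehat h,\qquad \eta^2\geq4\big(K+\Gamma^{-2}\det(\mathring\nabla^2\tau)\big).
$$
Moreover $\PP(\theta^M)\to\Lambda$, the area of $U$ is at most $C/M$, and
\begin{equation}\label{small}
\int_\Sigma(1-f)\,(M+|h|)\,d\Sigma=o(1).
\end{equation}
\end{proposition}

\pf
The trace of $\nabla^2_f\tau$ is $\ell$, and $(\tr h)^2=f^2(\eta^2+\ell^2/r^2)$ by (\ref{current}) and (\ref{trace}). So (\ref{gauss}) and the inequality $4\det h\leq(\tr h)^2$ give
\begin{equation}\label{sub}
\Delta\log f\geq K+r^{-2}\det(\mathring\nabla_f^2\tau)-\eta^2/4 .
\end{equation}
Suppose that $\max f>1$. Near a maximum point we have $\eta=0$ and $r>\Gamma$. Since $\nabla f$ is continuous and vanishes at that point, $\mathring\nabla^2_f\tau$ is close to $\mathring\nabla^2\tau$, whose determinant is nonpositive. By (\ref{C}), $\log f$ is strictly subharmonic there, which is impossible.

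Almost everywhere on $\{f=1\}$ the first and second derivatives of $f$ vanish. There, (\ref{gauss}) is the Gauss equation of $(\tau,\widehat x)$ with $h$ in place of $\widehat h$, and (\ref{sub}) is the stated bound for $\eta$.

Next, $\Lambda_M\leq\PP(\theta)\leq\Lambda$, and $M|U|\leq\int\eta\leq C$. Since $r=\beta\Gamma$, we have $1-f\leq\Gamma^2-r^2\leq C(1-\beta)$. So (\ref{defect}) gives
$$
M\int_\Sigma(1-f)^2d\Sigma\leq C(\Lambda-\Lambda_M)=o(1).
$$
On the other hand $|h|\leq|\nabla^2x|$, and $K>0$ by (\ref{C}). Bochner's formula and (\ref{trace}) yield $\int|h|^2\leq\int m^2\leq CM$. Now (\ref{small}) follows from the Cauchy-Schwarz inequality on $U$.
\qed

We also need a version of Theorem \ref{PF} which is uniform in $M$.

\begin{proposition}\label{lower}
There is $c>0$ such that $f\geq c$ for all large $M$.
\end{proposition}

\pf
Suppose that $\min f\to0$ along a sequence. We pass to subsequences without mention. Replace $(\sigma,\theta)$ by $(M^2\sigma,\theta/M)$, keeping the functions $\rho_\pm$, $r$, $f$, $m$, $\ell$ and $\Gamma$ as they are. Choose conformal coordinates centered at a minimum point of $f$, in which $M^2\sigma=e^{2\omega}|dz|^2$ and $\omega\to0$ locally uniformly. Then, locally uniformly on $\C$,
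\begin{equation}\label{scaled}
q|u|^2+p|v|^2=\frac{e^{2\omega}m}{4M}\leq C,\qquad q|u|^2-p|v|^2=\frac{e^{2\omega}\ell}{4M}\to0 ,
\end{equation}
and $|v^*u|=\frac12e^\omega\sqrt{\Gamma^2-1}$ tends to a constant. The matrices $uv^*$ and $(uv^*)_{\bar z}$ are locally bounded, so $uv^*$ converges locally uniformly. Hence $r$ and $f$ converge locally uniformly to functions $r_\infty$ and $f_\infty$, with $f_\infty(0)=0$.

\smallskip

{\it The limit spinor.} Lemma \ref{mass} in the coordinate $z/R$ gives
$$
\int_{|z|<R}p\int_{|z|<R}q\leq4\pi^2R^2 .
$$
On $U$ we have $4\sqrt{pq}=e^\omega(2-r/\Gamma)\geq e^\omega$. So there is a largest disc $\DD$ centered at $0$ and contained in $\{f_\infty<1\}$, and $f_\infty\not\equiv0$ on $\DD$. After a boost, $\int_\DD p=\int_\DD q\leq C$. On compact subsets of $\DD$, the product $pq$ converges uniformly to a positive function, and (\ref{scaled}) gives
$$
|u|^2\leq Cp,\qquad|u_{\bar z}|^2=pq|u|^2+o(1)\,p .
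$$
So $u$ converges weakly in $W^{1,2}_{\rm loc}(\DD)$ to a limit $u_\infty$ to which Lemma \ref{carleman} applies. The same holds for $\bar v$. Since $r_\infty=2|u_\infty||v_\infty|\not\equiv0$, the set $\DD^*=\DD\cap\{r_\infty>0\}$ has discrete complement in $\DD$, and near the origin
$$
u_\infty=z^k(u_0+o(1)),\qquad v_\infty=\bar z^{\,l}(v_0+o(1)),\qquad u_0,v_0\neq0 .
$$
On compact subsets of $\DD^*$ we have $p\leq C/|v|^2\leq C|u|^2$, and likewise $q\leq C|v|^2$. So $u$ and $v$ converge uniformly there. By (\ref{scaled}), $p$ and $q$ then converge uniformly there to positive functions with $p_\infty/q_\infty=|u_\infty|^2/|v_\infty|^2$.

We claim that $k=l$. If the constant $|v_\infty^*u_\infty|$ is not zero, then $k=l=0$. If it is zero, then $u_0\perp v_0$, and $\det G_\infty$ has winding number $k-l$ on small circles about $0$. This number is zero because $\det G$ has no zeros. The claim implies that $p_\infty$ and $q_\infty$ lie between two positive constants near $0$.

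\smallskip

{\it The contradiction.} Since $f_\infty(0)=0$, some unit vector $e\in\C^2$ is orthogonal to $u_\infty(0)$ and $v_\infty(0)$. Consider the ground states $(a,b)=(e^*u,e^*v)$. Lemma \ref{carleman}, applied to $(a_\infty,\bar b_\infty)$, gives $|a_\infty|+|b_\infty|\leq C|z|$ near $0$.

For each $M$, the functions $\theta_\pm$ are bounded above and below by positive constants, by Propositions \ref{existence} and \ref{upper}. As $\theta\in\CC$, the Hermitian forms
$$
Q_+(\xi)=\int_\C\Big(\frac{|\xi_{\bar z}|^2}p-q|\xi|^2\Big),\qquad Q_-(\xi)=\int_\C\Big(\frac{|\xi_z|^2}q-p|\xi|^2\Big)
$$
are nonnegative on $W^{1,2}$ sections of $S^+$ and $S^-$ respectively. For a Lipschitz function $g$ on $\Sigma$, expanding the squares with (\ref{system}) gives
$$
Q_+(ga)+Q_-(\bar gb)=\int_\C|g_{\bar z}|^2\Big(\frac{|a|^2}p+\frac{|b|^2}q\Big).
$$
Take $g=\chi/z$, where $\chi$ is $0$ for $|z|\leq\delta^2$, is $1$ for $|z|\geq\delta$, and is affine in $\log|z|$ in between. For small $\delta$ we get $\limsup_MQ_+(ga)\leq C/|\log\delta|$.

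Let $\xi$ be smooth with compact support in $\DD^*\setminus\{0\}$. Then $Q_+(\xi)$ stays bounded. For small $\delta$, an integration by parts gives $Q_+(ga,\xi)=\int b\bar\xi/z^2$. Apply the Cauchy-Schwarz inequality for $Q_+$, let $M\to\infty$, and then let $\delta\to0$. We obtain $\int b_\infty\bar\xi/z^2=0$. So $b_\infty=0$ on $\DD$, and $a_\infty=0$ by the limit of (\ref{system}). Then $f_\infty\equiv0$ on $\DD$, a contradiction.
\qed


\section{The Wang-Yau energy of outer untrapped spheres}


We now deform $\widehat x$ outwards into a round sphere and show that a positive value of $\Lambda-\int\widehat H\,d\widehat\Sigma$ would persist. This plays the part of the monotonicity formula of \cite{ST}. The comparison of two second fundamental forms through their polarized determinant goes back to Herglotz \cite{He}.


\subsection{Outward deformations of the reference surface}

Let $(\sigma,\tau)$ and $\theta^M$ be as in Section \ref{extremal}. Consider a smooth family $(\sigma_s,\tau_s)=(e^{2\omega_s}\sigma,\tau_s)$ through $(\sigma,\tau)$, with functionals $\PP_s$ and a smooth family of embeddings $\widehat x_s$. A dot denotes the derivative in $s$ at $(\sigma,\tau)$.

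\begin{proposition}\label{variation}
If the outward normal speed $a$ of $\widehat x_s$ is positive, then
$$
\liminf_{M\to\infty}\dot\PP(\theta^M)\geq2\int_\Sigma a\widehat K\,d\widehat\Sigma=\frac d{ds}\int_\Sigma\widehat H\,d\widehat\Sigma .
$$
\end{proposition}

\pf
The equality is the usual first variation of the total mean curvature. For a symmetric tensor $k$, put $I(k)=\int(fr)^{-1}\det(h,k)\,d\Sigma$. The derivative of $\widehat\sigma_s$ is
$$
k=2\dot\omega\,\sigma+d\tau\otimes d\dot\tau+d\dot\tau\otimes d\tau=2a\widehat h+\mathcal{L}_Z\widehat\sigma,
$$
where $Z$ is the tangential velocity of $\widehat x_s$.

With respect to the fixed measure $d\Sigma$, the integrand of $\PP_s$ is that of $\PP$ with $\Gamma$ and $\ell$ replaced by $(e^{2\omega_s}+|\nabla\tau_s|^2)^{1/2}$ and $\Delta\tau_s$. This gives the first formula below. The second one follows from (\ref{trace}) and (\ref{momentum}):
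\begin{align*}
\dot\PP(\theta^M)&=\int_\Sigma\Big(\frac{\bar m}{\Gamma^2}\big(\dot\omega+\<\nabla\tau,\nabla\dot\tau\>\big)-\bar\phi\,\Delta\dot\tau\Big)d\Sigma,\\
I(k)&=\int_\Sigma\Big(\frac{m}{r^2}\big(\dot\omega+\<\nabla\tau,\nabla\dot\tau\>\big)-\phi\,\Delta\dot\tau\Big)d\Sigma .
\end{align*}
By (\ref{current}), $m$ and $\phi$ are given by (\ref{explicit}) with $r$ in place of $\Gamma$. Since $c\leq f\leq1$, the two integrands differ by at most $CM(1-f)$. Using (\ref{small}) for this difference, and again to insert a factor $f^2$, we get
\begin{equation}\label{split}
\dot\PP(\theta^M)=I(2af^2\widehat h)+I(\mathcal{L}_Z\widehat\sigma)+o(1).
\end{equation}
By (\ref{current}) and (\ref{cases}), on $U$ the quantities $r$, $\eta$ and $m$ are explicit smooth functions of $f\in[c,1]$ and of the point of $\Sigma$. We regard them as such. Recall also that $\nabla f$ and $\nabla^2f$ vanish almost everywhere outside $U$.

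\smallskip

{\it The tangential term.} We have $f^2\sigma+d\tau^2=\widehat\sigma+(f^2-1)\sigma$. So (\ref{codazzi}), (\ref{trace}) and (\ref{small}) give
$$
I(\mathcal{L}_Z\widehat\sigma)=-\int_U\frac{fm}{r^2}\,Z(f)\,d\Sigma+o(1).
$$
Take the primitive of $fm/r^2$ in the variable $f$ which vanishes at $f=1$. This primitive and its gradient at fixed $f$ are bounded by $CM(1-f)$. After an integration by parts, (\ref{small}) gives $I(\mathcal{L}_Z\widehat\sigma)=o(1)$.

\smallskip

{\it The normal term.} Let $N=f^2\tr\widehat h/\tr h>0$. The tensor $Nh-f^2\widehat h$ is trace-free, so its determinant is nonpositive. That is,
\begin{equation}\label{mixed}
2\det(h,f^2\widehat h)\geq N\det h+N^{-1}f^4\det\widehat h .
\end{equation}
Outside $U$, the right side is at least $2\det\widehat h$ by Proposition \ref{upper}. Since $\Gamma^{-1}\det\widehat h\,d\Sigma=\widehat K\,d\widehat\Sigma$ and $|U|\to0$, the contribution of $\Sigma\setminus U$ to $I(2af^2\widehat h)$ is at least $2\int a\widehat K\,d\widehat\Sigma-o(1)$.

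By (\ref{mixed}) and (\ref{gauss}), the contribution of $U$ is at least
\begin{equation}\label{onU}
\int_UA\,\big(K-\Delta\log f+r^{-2}\det(\nabla_f^2\tau)\big)\,d\Sigma,\qquad A=\frac{a\,(\tr\widehat h)\,f^2}{r\sqrt{\eta^2+\ell^2/r^2}} .
\end{equation}
Here $c/M\leq A\leq C/M$, and the gradient of $A$ at fixed $f$ is bounded by $C/M$. Since $\eta^2+\ell^2/r^2$ is decreasing in $f$, we have
$$
f\,\partial_fA\geq\big(2-f^2/r^2\big)A=\big(1+|\nabla\tau|^2/r^2\big)A .
$$
The tensor $\nabla^2_f\tau-\nabla^2\tau$ is trace-free, with determinant $-|\nabla\tau|^2|\nabla\log f|^2$. Hence
$$
\det(\nabla_f^2\tau)\geq-|\nabla\tau|^2|\nabla\log f|^2-C(1+|\nabla\log f|).
$$
We integrate the term $-A\,\Delta\log f$ by parts. The terms in $|\nabla\tau|^2/r^2$ cancel, and (\ref{onU}) is at least
$$
\frac1M\int_U\Big(c\,|\nabla\log f|^2-C(1+|\nabla\log f|)\Big)d\Sigma\geq-\frac CM .
$$
Inserting these estimates in (\ref{split}) completes the proof.
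\qed


\subsection{Positivity and rigidity}

\noindent\textit{Proof of {\bf Theorem \ref{dirac}} :}
Assume first that (\ref{generic}) holds. We join $(\sigma,\tau)$ to a pair $(\sigma_1,0)$, with $\sigma_1$ round, by a smooth path $(\sigma_s,\tau_s)$, $0\leq s\leq1$, in three stages. Write $\sigma=e^{2\omega}\sigma_1$. First we shrink $\tau$ linearly to $\varepsilon\tau$. This preserves (\ref{C}), which reads $|\mathring\nabla^2\tau|^2<2K(1+|\nabla\tau|^2)$. Then we move the metric through $e^{2t\omega}\sigma_1$, $0\leq t\leq1$. These metrics have positive curvature, so (\ref{C}) persists if $\varepsilon$ is small. Finally we shrink $\varepsilon\tau$ to $0$. For $s<1$, $\tau_s$ is a nonzero multiple of $\tau$, so (\ref{generic}) holds.

The convex embeddings form a smooth principal bundle over the metrics of positive curvature \cite[Part III, \S2.1]{Ha}. So we can choose $\widehat x_s$ smoothly in $s$, enclosing the origin. Multiply $\widehat x_s$ and $\tau_s$ by $e^{\lambda s}$, and $\sigma_s$ by $e^{2\lambda s}$. This preserves (\ref{C}) and (\ref{generic}), and for large $\lambda$ it makes the normal speed positive for all $s$.

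Let $V(s)=\sup_\CC\PP_s-\int\widehat H_s\,d\widehat\Sigma_s$. At $s=1$ we have $\PP_1=\int\eta$, so $V(1)\leq0$ by Lemma \ref{mass}. Suppose that $V(s)>0$ for some $s<1$. Then Section \ref{extremal} applies to $(\sigma_s,\tau_s)$. We boost the maximizers $\theta^M$ so that $\int\theta_+=\int\theta_-\leq C$. By Proposition \ref{upper}, $\eta$ is bounded below by a positive constant independent of $s$ and of large $M$. So (\ref{explicit}) shows that the second derivative of the integrand of $\PP_{s'}(\theta^M)$ with respect to $s'$ is bounded by $C(1+\theta_++\theta_-)$. Hence
$$
\PP_{s+\delta}(\theta^M)\geq\PP_s(\theta^M)+\delta\,\dot\PP_s(\theta^M)-C\delta^2
$$
for $0<\delta\leq1-s$. Letting $M\to\infty$, we obtain from Propositions \ref{upper} and \ref{variation}
$$
V(s+\delta)\geq V(s)-C\delta^2,
$$
with $C$ independent of $s$. If $V(0)>0$, then $n$ steps of length $1/n$ give $V(1)\geq V(0)-C/n>0$ for large $n$. This is a contradiction, so $V(0)\leq0$.

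It remains to remove (\ref{generic}). This condition is dense in $C^\infty(\Sigma)$, since it holds for Morse functions whose Laplacian is nonzero at each critical point. If $\theta_\pm$ are bounded below by a positive constant, $\PP(\theta)$ is continuous in $\tau$, so the inequality $\PP(\theta)\leq\int\widehat H\,d\widehat\Sigma$ extends to all $\tau$ satisfying (\ref{C}). For an arbitrary $\theta\in\CC$ and $0<t<1$, the pair $t\theta+\varepsilon$ lies in $\CC$ for small $\varepsilon>0$. We have $\PP(t\theta+\varepsilon)\geq\PP(t\theta)$, and $\PP(t\theta)\to\PP(\theta)$ as $t\to1$ by (\ref{radial}).
\qed

\noindent\textit{Proof of {\bf Theorem \ref{main}} :}
By (\ref{gauge}), the energy may be computed in any null frame. Choose one in which $\alpha$ is co-closed. An integration by parts gives
$$
8\pi E(\Sigma,\tau)=\int_\Sigma\widehat H\,d\widehat\Sigma-\PP(\theta).
$$
By Proposition \ref{estimate} we have $\theta\in\CC$, so $E(\Sigma,\tau)\geq0$ by Theorem \ref{dirac}.

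If equality holds, $\theta$ maximizes $\PP$ on $\CC$. Lemmas \ref{multiplier} and \ref{pointwise}, with $M=\infty$ and $\varepsilon=0$, give two ground states with $w=\tau$ and $r=\Gamma$. Thus $f\equiv1$, and they are independent. Proposition \ref{surface} then yields a smooth isometric immersion $(\tau,x)$ of $(\Sigma,\sigma)$ whose mean curvature vector has squared length $\theta_+\theta_-$. As $x$ induces the metric $\widehat\sigma$, it is congruent to $\widehat x$.

Moreover, by Proposition \ref{estimate}, the bundle $S$ is trivialized by $\widetilde\nabla$-parallel spinors. The spin representation of $\mathfrak{so}(3,1)$ on $\C^2$ is faithful, so the flatness of $\widetilde\nabla$ means that $\Omega$ and $B$ satisfy the Gauss and Codazzi equations of $\R^{3,1}$. The fundamental theorem for hypersurfaces provides the local immersions.
\qed

\noindent\textit{Proof of {\bf Corollary \ref{cor}} :}
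By Proposition \ref{estimate} and conformal invariance, $e^{-\omega}\theta$ belongs to $\CC$ for the metric $e^{2\omega}\sigma$. Apply Theorem \ref{dirac} to this metric with $\tau=0$, in which case $\PP(e^{-\omega}\theta)=\int_\Sigma|\mathcal{H}|\,e^\omega d\Sigma$.
\qed


\end{document}
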